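\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\dem}{\noindent\textbf{Proof:} }
\newcommand{\find}{\hfill$\blacksquare$\medskip}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\ov}{\overline}
\newcommand{\s}[2]{#1_{(#2)}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Globalization of twisted partial actions and partial cohomology]{Globalization of twisted partial actions and of partial cohomology for Hopf algebras}
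\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf 2020 Mathematics Subject Classification}: Primary 16T05; Secondary 16S40, 16S35, 16K50.\\
{\bf Key words and phrases:} twisted partial Hopf actions, globalization, Hopf cocenter, Sweedler cohomology, Brauer group.}

\begin{abstract}
We solve the globalization problem for symmetric twisted partial actions of a Hopf algebra $H$ of countable dimension over an arbitrary field. All these actions are globalizable if, and only if, the coradical of the Hopf cocenter of $H$ is spanned by images of group-like elements of $H$. The condition holds for pointed Hopf algebras. It fails for the coordinate ring of $SL_2$, for a complex Hopf algebra of dimension eight and for a real one of dimension three. For cocommutative $H$, we construct a spectral sequence from Sweedler's cohomology of the globalization to the partial cohomology of Batista, Mortari and Teixeira, and prove that the two theories agree for all coefficients exactly when $H$ is pointed. In finite dimension, the obstruction to extending a partial $2$-cocycle to a Sweedler cocycle is an invariant class in a relative Brauer group.
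\end{abstract}

\maketitle

\section{Introduction}

Crossed products and cohomology have been studied together ever since factor sets were used to describe central simple algebras. Moss Sweedler carried this connection over to cocommutative Hopf algebras acting on commutative algebras \cite{Swe}. For arbitrary Hopf algebras, its part of degree two survives as the theory of twisted actions and cleft extensions \cite{DT,Mon}.

Partial actions originate in Ruy Exel's work on C*-algebras \cite{Ex}. They were given a ring theoretic form by Mikhailo Dokuchaev and Exel \cite{DE}, and a Hopf algebraic form by Stefaan Caenepeel and Kris Janssen \cite{CJ}. The main way of applying classical results to a partial action is to globalize it, that is, to realize it as the restriction of an ordinary action to an ideal. For untwisted partial Hopf actions on unital algebras this can always be done, by a theorem of Marcelo Alves and Eliezer Batista \cite{AB}.

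A cocycle makes the problem harder. For groups, Dokuchaev, Exel and Sim\'on globalized unital twisted partial actions on products of indecomposable rings \cite{DES}. Under the same hypothesis, Dokuchaev, Khrypchenko and Sim\'on identified the partial cohomology of \cite{DK} with the cohomology of the globalization \cite{DKS}. For the related cohomology of partial group representations, Jerez found a comparison spectral sequence which collapses for countable groups \cite{Jer}. Twisted partial actions of Hopf algebras were introduced by Alves, Batista, Dokuchaev and Paques \cite{ABDP1}. They proved that a symmetric one is globalizable precisely when its cocycle extends to a convolution invertible map satisfying certain identities, and they found such maps in examples \cite{ABDP2}. Their criterion does not decide whether the extension always exists. Later, Batista, Mortari and Teixeira constructed a cohomology for partial actions of cocommutative Hopf algebras, and asked how it is related to Sweedler's cohomology of the globalization \cite[Section 7]{BMT}.

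In this article we answer both questions. Our main result, Theorem \ref{main}, concerns any Hopf algebra $H$ of countable dimension over any field:
\begin{quote}
\emph{Every symmetric twisted partial action of $H$ is globalizable if, and only if, the coradical of the Hopf cocenter of $H$ is spanned by images of group-like elements of $H$.}
\end{quote}
Thus there is an obstruction which has no counterpart for groups. It occurs even for a semisimple complex Hopf algebra acting on $\CC$.

Section 2 fixes the definitions. In Section 3, we show that the idempotent $h\mapsto h\cdot1_A$ of a symmetric twisted partial action factors through the Hopf cocenter. Section 4 proves the sufficiency of our condition, by building the globalization from infinite matrices over the partial crossed product. Section 5 proves the necessity. There we construct twisted partial actions from idempotents in convolution algebras, and show that a globalization would produce a projective module of rank one. George Bergman's theory of coproducts \cite{Ber1,Ber2} then supplies an algebra over which no such module exists.

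Sections 6 and 7 treat cohomology in all degrees. For every cocommutative $H$, we obtain a spectral sequence converging to the partial cohomology, whose bottom row is Sweedler's cohomology of the globalization (Theorem \ref{ss}). If $H$ has countably many group-like elements, the two cohomologies agree for all coefficients exactly when $H$ is pointed (Theorem \ref{dichotomy}). If $H$ is not pointed and the field is perfect, they can differ in every positive degree at once. For finite dimensional $H$ we identify the other rows with Amitsur cohomology, which gives an exact sequence involving a Brauer group (Theorem \ref{brauer}). Section 8 lists some remaining questions, and one routine verification is placed in the appendix.

\section{Mathematical preliminaries}

Throughout, $k$ is a field and $H$ is a Hopf algebra over $k$. Its antipode $S$ need not be bijective, and $G(H)$ is its group of group-like elements. Algebras are unital unless otherwise stated, and ``countable'' includes ``finite''. For a coalgebra $T$ and an algebra $A$, we regard $\Hom(T,A)$ as an algebra under convolution, and we identify $a\in A$ with the constant map $\epsilon a$. Our general reference is \cite{Mon}.

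We shall often write convolution identities with variables. The letters $x,y,z$ (or $x_1,x_2,\ldots$) denote the projections of $H^{\ot n}$ onto its successive factors. Juxtaposition means convolution, and $x\cdot a$ denotes the map $t\mapsto x(\s t1)\cdot a(\s t2)$. For instance, $(x\cdot a)\,\omega(xy,z)$ is the map
\[
h\ot l\ot m\mapsto(\s h1\cdot a)\,\omega(\s h2l,m).
\]
Ordered products such as $xy$ and $xyz$ are coalgebra maps, and composition with a coalgebra map preserves convolution. This justifies the substitutions made below. We put $1_x=x\cdot1_A$.

\begin{defi}\label{stpa}\cite{ABDP1,ABDP2}
A \emph{symmetric twisted partial action} of $H$ on an algebra $A$ consists of linear maps $\cdot:H\ot A\to A$ and $\omega:H\ot H\to A$ such that, for all $a,b\in A$,
\begin{enumerate}
\item[(T1)] $1_H\cdot a=a$, \ $x\cdot(ab)=(x\cdot a)(x\cdot b)$ \ and \ $x\cdot1_y=1_x1_{xy}$;
\item[(T2)] $(x\cdot(y\cdot a))\,\omega(x,y)=\omega(x,y)\,(xy\cdot a)$;
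\item[(T3)] $\omega(x,1)=\omega(1,x)=1_x$ \ and \ $(x\cdot\omega(y,z))\,\omega(x,yz)=\omega(x,y)\,\omega(xy,z)$;
\item[(T4)] $1_x$ and $1_{xy}$ are central in $\Hom(H\ot H,A)$, and $\omega$ is an invertible element of the ideal generated by $1_x1_{xy}$. Its inverse there is denoted by $\omega'$.
\end{enumerate}
When $1_x=1_A$, this is an ordinary, or \emph{global}, twisted action with invertible cocycle.
\end{defi}

The partial crossed product $R=A\#_\omega H$ is the span of the elements $a(\s h1\cdot1_A)\ot\s h2$ in $A\ot H$, with multiplication
\[
(a\ot h)(b\ot l)=a(\s h1\cdot b)\,\omega(\s h2,\s l1)\ot\s h3\s l2 .
\]
It is a right $H$-comodule algebra under $\rho=\mathrm{id}\ot\Delta$, with coinvariants $A=A\ot1$ \cite{ABDP1}. The colinear map $\gamma(h)=(\s h1\cdot1_A)\ot\s h2$ satisfies
\begin{equation}\label{rel}
\gamma(x)\,a=(x\cdot a)\,\gamma(x),\qquad\gamma(x)\gamma(y)=\omega(x,y)\,\gamma(xy).
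\end{equation}

\begin{defi}\label{glob}
A \emph{globalization} of $(\cdot,\omega)$ is a global twisted action $(\tr,u)$ on an algebra $B$, together with an identification of $A$ with the ideal $eB$ generated by a central idempotent $e$, such that
\[
x\cdot a=e\,(x\tr a),\qquad\omega(x,y)=1_x\,u(x,y)\,1_{xy}.
\]
\end{defi}

In this situation $R=e(B\#_uH)e$, see \cite[Section 2]{ABDP1}.

\begin{rmk}
In \cite{ABDP2}, the algebra $B$ may lack a unit. The cocycle then takes values in the multiplier algebra $M(B)$, to which the measuring is extended. This gives the same globalizable actions. Indeed, the cocycle identity expresses $x\tr u^{\pm1}(y,z)$ through values of $u^{\pm1}$, and applying it twice gives (T2) for these values. So they generate, together with the image of $B$, a unital globalization inside $M(B)$.
\end{rmk}

Two idempotents $p,p'$ of a ring are \emph{equivalent} if $p=vv'$ and $p'=v'v$ for some $v,v'$. These can be chosen with $vv'v=v$ and $v'vv'=v'$. We need the following standard lifting facts.

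\begin{lemma}\label{lift}
Let $T$ be a coalgebra with coradical $T_0$, let $D$ be an algebra, and put $\Lambda=\Hom(T,D)$.
\begin{enumerate}[(i)]
\item An element of $\Lambda$ is invertible if its restriction to $T_0$ is.
\item Commuting idempotents of $\Lambda$ which agree on $T_0$ are equal.
\item Idempotents of $\Lambda$ whose restrictions to $T_0$ are equivalent are themselves equivalent.
\item If $a\in\Lambda$ is idempotent on $T_0$, then the iteration $a\mapsto3a^2-2a^3$ becomes stationary at each element of $T$, and its limit is an idempotent.
\end{enumerate}
\end{lemma}

\dem Let $I$ be the kernel of the surjection $\Lambda\to\Hom(T_0,D)$. Then $I^{n+1}$ vanishes on the $n$-th term of the coradical filtration. Hence geometric series in elements of $I$ converge, which gives (i). In (ii), the difference $d\in I$ satisfies $d(1-d^2)=0$, so $d=0$. For (iii), lift the equivalence to $v\in p\Lambda p'$ and $w\in p'\Lambda p$. Then $vw$ and $wv$ are invertible in $p\Lambda p$ and $p'\Lambda p'$, and we take $v'=w(vw)^{-1}=(wv)^{-1}w$. For (iv), if $b=3a^2-2a^3$, then $b-a$ is a multiple of $a^2-a$, and $b^2-b$ is a multiple of $(a^2-a)^2$. \find

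\section{Partiality and the Hopf cocenter}

A linear map $\phi:H\to V$ is \emph{cocentral} if $\phi(\s h1)\ot\s h2=\phi(\s h2)\ot\s h1$. Equivalently, it vanishes on the coideal
\[
I=\operatorname{span}\{\xi(\s h1)\s h2-\xi(\s h2)\s h1\mid\xi\in H^*,\ h\in H\}.
\]
The bialgebra map $\pi:H\to\ov H=H/HIH$ commutes with $H^*$ in $\Hom(H,\ov H)$, hence so does its inverse $\pi\circ S$. Thus $HIH$ is a Hopf ideal. The cocommutative Hopf algebra $\ov H$ is the largest cocentral Hopf quotient of $H$, and is called the \emph{Hopf cocenter}, see \cite{And,CK}. Computations like the next one underlie the descriptions of the center and the cocenter in \cite{CK}.

\begin{prop}\label{factor}
For a symmetric twisted partial action of $H$ on $A$, the map $\mathbf e(h)=h\cdot1_A$ takes values in the center of $A$ and factors through $\pi$.
\end{prop}

\dem By (T4), $1_x$ commutes with the constants, which is the first claim. Also $1_{xy}$ commutes with $\xi(x)$ for all $\xi\in H^*$, so $h\mapsto\mathbf e(hl)$ is cocentral for every $l$. Fix $m\in H$ and put $\phi(h)=\mathbf e(hm)$. Both $\phi$ and the maps $h\mapsto\phi(hl)$ are cocentral, hence
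\begin{align*}
\phi(h\s l1)\ot\s l2&=\phi(\s h3\s l1)\ot S(\s h1)\s h2\s l2=\phi(\s h2\s l1)\ot S(\s h1)\s h3\s l2\\
&=\phi(\s h3\s l2)\ot S(\s h1)\s h2\s l1=\phi(h\s l2)\ot\s l1 .
\end{align*}
So $l\mapsto\mathbf e(hlm)$ is cocentral for all $h,m$, that is, $\mathbf e(HIH)=0$. \find

Being cocommutative, $\ov H$ is the direct sum of its irreducible components $\ov H_i$, each of which has a unique simple subcoalgebra \cite[Section 5.6]{Mon}. Let $f_i\in H^*$ be the composite of $\pi$ with the functional which equals $\epsilon$ on $\ov H_i$ and vanishes on the other summands. The $f_i$ are orthogonal central idempotents with pointwise finite sum $\epsilon$. They give a decomposition into nonzero subcoalgebras,
\[
H=\bigoplus_iH_i,\qquad H_i=\{f_i(\s h1)\s h2\mid h\in H\},
\]
in which $H_i$ is the largest subcoalgebra mapped into $\ov H_i$.

\begin{defi}
The $H_i$ are the \emph{components} of $H$. We say that $H$ \emph{has enough group-likes} if each component contains a group-like element. Equivalently, $\pi(G(H))$ spans the coradical of $\ov H$.
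\end{defi}

Since $\pi^{\ot n}$ is cocentral, we have, for every algebra $D$,
\begin{equation}\label{central}
f_i(x_1\cdots x_j)\ \text{ is central in }\Hom(H^{\ot n},D)\qquad(1\le j\le n).
\end{equation}

\section{The construction of a globalization}

In this section $H$ has enough group-likes, and $(\cdot,\omega)$ is a symmetric twisted partial action on $A$. Then $\ov H$ is pointed, so the components are indexed by the group $G=G(\ov H)$. They satisfy $H_gH_t\subseteq H_{gt}$ and $S(H_g)\subseteq H_{g^{-1}}$, because the irreducible components of $\ov H$ do. By Proposition \ref{factor} and Lemma \ref{lift}(ii), there are central idempotents $1_g\in A$, with $1_1=1_A$, for which the first formula below holds. The second follows from (T1).
\begin{equation}\label{ones}
h\cdot1_A=\epsilon(h)1_g,\qquad h\cdot1_t=\epsilon(h)1_g1_{gt}\qquad(h\in H_g).
\end{equation}
The partial crossed product is therefore $G$-graded, with $R_g=1_gA\ot H_g$.

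\begin{lemma}\label{gamma}
\begin{enumerate}[(i)]
\item For $r\in R_g$ we have $r1_t=1_{gt}r$. In particular, $r=1_gr=r1_{g^{-1}}$.
\item The map $\gamma'(h)=\omega'(S(\s h2),\s h3)\,\gamma(S(\s h1))$ sends $H_g$ into $R_{g^{-1}}$, and satisfies $\rho(\gamma'(h))=\gamma'(\s h2)\ot S(\s h1)$. For $h\in H_g$,
\[
\gamma(\s h1)\gamma'(\s h2)=\epsilon(h)1_g,\qquad\gamma'(\s h1)\gamma(\s h2)=\epsilon(h)1_{g^{-1}}.
\]
\item $x\cdot a=\gamma(x)\,a\,\gamma'(x)$ and $\omega(x,y)=\gamma(x)\gamma(y)\gamma'(xy)$.
\end{enumerate}
\end{lemma}

\dem Item (i) follows from \eqref{rel} and \eqref{ones}. The map $\gamma'$ is the cleaving map of \cite{ABDP1}, and its degree and coaction are read off from the definition. By \eqref{rel} and $\omega'\omega=1_x1_{xy}$,
\[
\gamma'(\s h1)\gamma(\s h2)=\omega'(S(\s h3),\s h4)\,\omega(S(\s h2),\s h5)\,\gamma(S(\s h1)\s h6)=\epsilon(h)1_{g^{-1}}.
\]
On $H_g$, the convolution product $\lambda=\gamma\gamma'$ has coinvariant values, which lie in $1_gA$ by (i). Also $\lambda\gamma=\gamma1_{g^{-1}}=\gamma$, that is, $\lambda(\s h1)\ot\s h2=1_g\ot h$. Applying $\mathrm{id}\ot\epsilon$ finishes (ii). Now (iii) follows from \eqref{rel}. \find

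Matrices indexed by the group are familiar from Morita enveloping actions \cite{ADES}. We twist them by group-like elements, and cut them down until only diagonal coinvariants remain.

\begin{thm}\label{exist}
If $H$ has enough group-likes and countably many components, then every symmetric twisted partial action of $H$ is globalizable.
\end{thm}

\dem Choose group-likes $c_s\in H_s$ for $s\in G$, with $c_1=1_H$. Enumerate $G$ starting with $1$, let $<$ be the resulting order, and put
\[
p_s=\prod_{b<s}(1-1_{s^{-1}b})\in A .
\]
Thus $p_1=1_A$. By Lemma \ref{gamma}(i),
\begin{equation}\label{vanish}
p_sR_{s^{-1}t}=0\ \text{ if }t<s,\qquad R_{s^{-1}t}\,p_t=0\ \text{ if }s<t .
\end{equation}
Let $\mathcal M$ be the algebra of row and column finite $G\times G$ matrices $X$ with $X_{st}\in p_sRp_t$. Its unit is $\operatorname{diag}(p_s)$, and it contains $B=\prod_sp_sA$ as a diagonal subalgebra. Define
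\[
\Gamma(h)_{st}=p_s\,\gamma(c_s^{-1}hc_t)\,p_t,\qquad\Gamma'(h)_{ts}=p_t\,\gamma'(c_s^{-1}hc_t)\,p_s .
\]
For $h\in H_g$, these entries have degrees $s^{-1}gt$ and $t^{-1}g^{-1}s$. By \eqref{vanish}, both vanish unless $s\le gt$ and $t\le g^{-1}s$. Every element of $G$ has finitely many predecessors, so $\Gamma(h),\Gamma'(h)\in\mathcal M$. Also $\Gamma(1_H)=1$.

We claim that $\Gamma'$ is the convolution inverse of $\Gamma$. The $(r,s)$ entry of $(\Gamma\Gamma')(h)$ lies in $p_rR_{r^{-1}s}p_s$, so it vanishes for $r\ne s$. The map $h\mapsto c_s^{-1}hc_t$ is a coalgebra map. Moving $p_t$ to the left by Lemma \ref{gamma}, we therefore find, for $h\in H_g$,
\[
(\Gamma\Gamma')(h)_{ss}=\epsilon(h)\,p_s\sum_t1_{s^{-1}gt}\prod_{b<t}(1-1_{s^{-1}gb})=\epsilon(h)\,p_s .
\]
The sum telescopes to $1_A$, because $1_{s^{-1}gt}=1_A$ for $t=g^{-1}s$. In the same way, $(\Gamma'\Gamma)(h)$ is diagonal, with
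\[
(\Gamma'\Gamma)(h)_{tt}=\epsilon(h)\,p_t\sum_s1_{t^{-1}g^{-1}s}\prod_{b<s}(1-1_{t^{-1}g^{-1}b})=\epsilon(h)\,p_t .
\]

We thus have on $\mathcal M$ the inner twisted action
\[
x\tr b=\Gamma(x)\,b\,\Gamma'(x),\qquad u(x,y)=\Gamma(x)\Gamma(y)\Gamma'(xy),
\]
with $u^{-1}(x,y)=\Gamma(xy)\Gamma'(y)\Gamma'(x)$. To see that it restricts to $B$, note that
\[
\rho(\Gamma(h)_{st})=\Gamma(\s h1)_{st}\ot c_s^{-1}\s h2c_t,\qquad\rho(\Gamma'(h)_{ts})=\Gamma'(\s h2)_{ts}\ot c_t^{-1}S(\s h1)c_s .
\]
Let $X$ be $h\tr b$ with $b\in B$, or a value of $u^{\pm1}$. These formulas give $\rho(X_{st})=X_{st}\ot c_s^{-1}c_t$. Hence $X_{ss}\in p_sA$, and $X_{st}\in p_sR_{s^{-1}t}p_t=0$ for $s\neq t$. So $X\in B$.

Finally, identify $A$ with the factor $p_1A$ of $B$. Then
\[
(x\tr a)_{11}=\gamma(x)\,a\,\gamma'(x)=x\cdot a .
\]
For $t\ne1$ we have $1_{t^{-1}}p_t=0$. By Lemma \ref{gamma}(i), this gives $1_g\Gamma(h)_{1t}=0$ and $\Gamma'(h)_{t1}1_g=0$ for $h\in H_g$. Consequently
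\[
1_x\,u(x,y)_{11}\,1_{xy}=\gamma(x)\gamma(y)\gamma'(xy)=\omega(x,y),
\]
and $(B,\tr,u)$ is a globalization. \find

\begin{rmk}
The element $c_s\tr a$ has entry $p_sa$ in position $s$, and zero in all later positions. By induction and column finiteness, $H\tr A=\bigoplus_sp_sA$. This is an enveloping algebra in the usual non-unital sense, and $B$ is its multiplier algebra.
\end{rmk}

\section{Twisted partial actions without a globalization}

\subsection{Twisted partial actions from idempotents}

Now let $H$ be arbitrary. Fix a component $C=H_i$, write $f=f_i$, and let $D$ be an algebra. The algebra $F=\Hom(H,D)$ is an $H$-module algebra under $(h\tr a)(l)=a(lh)$. Extension by zero identifies $\Hom(C,D)$ with $fF$.

Let $T\subseteq H\ot H$ be the subcoalgebra cut out by the central idempotent $f(x)f(xy)$. Both $x$ and $xy$ restrict to coalgebra maps $T\to C$. We call an idempotent $p\in\Hom(C,D)$ \emph{balanced} if $p(x)$ and $p(xy)$ are equivalent in $\Hom(T,D)$.

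Suppose that $p$ is balanced, and put $f_x=x\tr f$. Identify $\Hom(H\ot H,D)$ with $\Hom(H,F)$, the first tensor factor being the argument of $F$. We obtain $v,v'\in\Hom(H,F)$ with $vv'v=v$, $v'vv'=v'$ and
\begin{equation}\label{vv}
v(x)v'(x)=p\,f_x,\qquad v'(x)v(x)=f\,(x\tr p).
\end{equation}
The elements $v(1_H)$ and $v'(1_H)$ are mutually inverse in $pFp$. Replacing $v$ and $v'$ by $v'(1_H)v$ and $v'v(1_H)$, we may assume that $v(1_H)=v'(1_H)=p$.

\begin{prop}\label{build}
The formulas
\[
x\cdot a=v(x)\,(x\tr a)\,v'(x),\qquad\omega(x,y)=v(x)\,(x\tr v(y))\,v'(xy)
\]
define a symmetric twisted partial action of $H$ on $A=pFp$, with $1_x=pf_x$. Moreover, $a\ot h\mapsto a\,v(\s h1)\#\s h2$ defines a map of comodule algebras $A\#_\omega H\to p(F\#H)p$ which is the identity on $A$.
\end{prop}

The proof is a direct verification, given in Appendix A. In the next statement, $F$ acts on the right of the left $D$-module $D\ot H$ by $(d\ot h)a=d\,a(\s h1)\ot\s h2$.

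\begin{prop}\label{obstruct}
If the action of Proposition \ref{build} is globalizable, then there is a left $D$-module $P$ such that
\[
(D\ot U)\,p\cong P^{\dim U}
\]
for every finite dimensional subcoalgebra $U\subseteq C$.
\end{prop}

\dem The rule $(d\ot h)(a\#l)=d\,a(\s h1)\ot\s h2l$ and the coaction $\mathrm{id}\ot\Delta$ make $D\ot H$ a relative Hopf module over $F\#H$. By Proposition \ref{build}, $M=(D\ot H)p$ is a relative Hopf module over $R=A\#_\omega H$. All the structure maps are $D$-linear. We have $M\subseteq D\ot C$ and, by \eqref{central},
\begin{equation}\label{mh}
m\,(h\cdot1_A)=\s m0\,f(\s m1h)\qquad(m\in M).
\end{equation}

Let $(B,\tr,u)$ be a globalization, with $A=eB$. Put $\widetilde R=B\#_uH$ and $\Gamma(h)=1\#h$. Then $R=e\widetilde Re$, $e\widetilde R=A\,\Gamma(H)$ and $\gamma(x)=1_x\Gamma(x)$. With the diagonal coaction,
\[
N=M\ot_Re\widetilde R
\]
is a relative Hopf module over $\widetilde R$, and $Ne\cong M$. Put $P=N^{\mathrm{co}H}$. Since $u$ is invertible, so is $\Gamma$ \cite[Section 7.2]{Mon}. As in \cite{DT}, the $D$-linear and colinear map
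\[
P\ot H\to N,\qquad n\ot h\mapsto n\,\Gamma(h),
\]
is then bijective, with inverse $n\mapsto\s n0\Gamma^{-1}(\s n1)\ot\s n2$.

Consider the projection $\kappa(n)=\s n0f(\s n1)$ of $N$ onto $P\ot C$. It is the identity on $Ne$. On the other hand, $N$ is spanned by the elements $m\ot e\Gamma(h)$, and \eqref{central} and \eqref{mh} give
\[
\kappa(m\ot e\Gamma(h))=\s m0f(\s m1\s h1)\ot e\Gamma(\s h2)=m\ot(\s h1\cdot1_A)\Gamma(\s h2)=m\ot\gamma(h)\in Ne .
\]
Hence $M\cong P\ot C$ as a $D$-module and comodule. Now take, on both sides, the elements whose coaction has its second leg in $U$. This gives $(D\ot U)p\cong P\ot U$. \find

\begin{exmp}\label{q8}
Let $k$ be algebraically closed and $H$ finite dimensional. Suppose that the dimensions of the simple $C$-comodules have a common divisor $d>1$. Take $D=k$ and an idempotent $p\in C^*$ with $(pC^*)^d\cong C^*$. Both images of $p$ in $T^*$ have the corresponding property, so $p$ is balanced by the Krull--Schmidt theorem. But $(k\ot C)p$ has dimension $\dim C/d$, which is not a multiple of $\dim C$. Thus the action on $pC^*p$ is not globalizable.

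For example, let $H=(\CC Q_8)^*$, where $Q_8$ is the quaternion group. Its cocenter is the algebra of functions on the center of $Q_8$, and one component has $C^*=M_2(\CC)$. We obtain a symmetric twisted partial action on $A=\CC$ with no globalization.
\end{exmp}

\begin{exmp}\label{c3}
Let $H=(\R C_3)^*$ be the dual of the real group algebra of the group of order three. Let $C$ be the component with $C^*=\CC$, and let $D=\mathbb H$ be the algebra of quaternions. Take a primitive idempotent $p$ of $\Hom(C,D)\cong M_2(\CC)$, so that $A\cong\CC$. Here $T\cong C\ot C$, and both images of $p$ have rank one in each factor of $\Hom(T,D)\cong M_2(\CC)\times M_2(\CC)$. So $p$ is balanced. Since $(D\ot C)p$ has dimension one over $\mathbb H$, while $\dim C=2$, there is no globalization.
\end{exmp}

\subsection{An algebra with no projective module of rank one}

In general the simple $C$-comodules may have coprime dimensions, and we need a larger algebra $D$. Given a homomorphism from an algebra $Q$ to a matrix algebra over $k$, define the \emph{rank} of the projective module $Q^nq$ to be the rank of the image of the idempotent matrix $q$. The rank is additive and depends only on the isomorphism class.

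An \emph{admissible algebra} is an algebra $D$ with a homomorphism $\tau:D\to M_2(k)$ for which no finitely generated projective module has rank one. For example, $k$ is admissible. An \emph{extension} of $D$ is a homomorphism, compatible with $\tau$, to another admissible algebra. Direct limits of extensions are admissible, because an idempotent matrix over the limit comes from one at some stage.

We use the following theorem of Bergman.

\begin{thm}\label{bergman}\cite[Section 2]{Ber1}
Let $Q_0$ be a semisimple artinian ring, and let $Q$ be the coproduct over $Q_0$ of two rings $Q_1,Q_2$ containing it. Then every finitely generated projective $Q$-module is a direct sum of modules induced from finitely generated projective modules over $Q_1$ and $Q_2$.
\end{thm}

The next proof adapts the matrix reduction of \cite{Ber2}. We denote matrix units by $E_{ij}$.

\begin{lemma}\label{adjoin}
Let $D$ be admissible, and let $\Sigma\ne k$ be a finite dimensional simple algebra.
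\begin{enumerate}[(i)]
\item There are an extension $D'$ and an idempotent $p\in\Sigma\ot D'$ with $\tau(p)=1\ot E_{11}$.
\item If $p,p'\in\Sigma\ot D$ are idempotents with $\tau(p)=\tau(p')=1\ot E_{11}$, then they become equivalent in $\Sigma\ot D'$ for some extension $D'$.
\end{enumerate}
\end{lemma}

\dem In each case we specify an integer $r$, split semisimple algebras $L_0\subset L_1$, a homomorphism $\alpha:L_0\to\Sigma\ot M_r(D)$ and an embedding $\beta:L_1\to M_r(k)\ot M_2(k)$, with $\tau\alpha=1\ot\beta$ on $L_0$.

For (i), take $r=1$, $L_0=k$, $L_1=k\times k$, and let $\beta$ be the diagonal embedding. For (ii), take $r=2$, $L_1=M_2(k)\times k$ and $\beta(X,\lambda)=X\ot E_{11}+\lambda1\ot E_{22}$. Let $L_0=k^3$ be the diagonal subalgebra, and let $\alpha$ send its primitive idempotents to
\[
\operatorname{diag}(p,0),\qquad\operatorname{diag}(0,p'),\qquad\operatorname{diag}(1-p,1-p').
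\]
In both cases, it suffices to find an extension $D'$ such that $\alpha$ extends to a homomorphism $L_1\to\Sigma\ot M_r(D')$ lifting $1\ot\beta$.

Embed $\Sigma$ in $E=\End_k(\Sigma)$ by left multiplications. It is the centralizer of the simple algebra $\Sigma'$ of right multiplications. Put
\[
Q_0=\Sigma'\ot L_0,\qquad Q_1=E\ot M_r(D),\qquad Q_2=\Sigma'\ot L_1 .
\]
The inclusion of $\Sigma'$ and $\alpha$ define a map $Q_0\to Q_1$. It is injective, because its composite with $\tau$ is. Let $Q$ be the coproduct of $Q_1$ and $Q_2$ over $Q_0$. It contains the full matrix algebra $E\ot M_r(k)$, so $Q=E\ot M_r(D')$, where $D'$ is the centralizer of that subalgebra and receives a map from $D$.

The maps to $E\ot M_r(k)\ot M_2(k)$ given by $\tau$ on $Q_1$ and by $\beta$ on $Q_2$ agree on $Q_0$. They define a map on $Q$ which is the identity on $E\ot M_r(k)$, and hence they extend $\tau$ to $D'$. The image of $L_1$ in $Q$ commutes with $\Sigma'$. It therefore lies in $\Sigma\ot M_r(D')$, as required.

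It remains to see that $D'$ is admissible. By Morita equivalence, the projective modules over $D'$ and over $Q$ have the same ranks, and so do those over $D$ and over $Q_1$. Thus no projective $Q_1$-module has rank one. The ranks of projective $Q_2$-modules are multiples of the $k$-dimension of the simple $\Sigma$-module, which is at least two. A sum of nonnegative integers different from one is different from one, so Theorem \ref{bergman} completes the proof. \find

\subsection{The main theorem}

\begin{thm}\label{main}
Let $H$ be a Hopf algebra with countably many components, for instance one of countable dimension. The following are equivalent.
\begin{enumerate}[(a)]
\item Every symmetric twisted partial action of $H$ is globalizable.
\item $H$ has enough group-likes, that is, the images of the group-like elements of $H$ span the coradical of its Hopf cocenter.
\end{enumerate}
The implication (a)$\Rightarrow$(b) holds with no countability hypothesis.
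\end{thm}

\dem Theorem \ref{exist} gives (b)$\Rightarrow$(a). Suppose that a component $C$ contains no group-like element. Then neither does $T$, which maps to $C$. So the coradicals $C_0$ and $T_0$ are direct sums of coalgebras $\Sigma^*$ with $\Sigma\ne k$ simple, and $\Hom(\Sigma^*,D)=\Sigma\ot D$.

Start with $D=k$, and apply Lemma \ref{adjoin}(i) to each summand of $C_0$ in turn, by transfinite induction. We obtain an admissible $D$ and an idempotent $p_0\in\Hom(C_0,D)$ with $\tau\circ p_0=\epsilon E_{11}$. In particular $E_{11}\in\tau(D)$, so $p_0$ extends to a linear map $a:C\to D$ with $\tau\circ a=\epsilon E_{11}$. The iteration of Lemma \ref{lift}(iv) preserves this equation. It gives an idempotent $p\in\Hom(C,D)$ with $\tau\circ p=\epsilon E_{11}$.

The idempotents $p(x)$ and $p(xy)$ on $T$ are also sent to $\epsilon E_{11}$. Apply Lemma \ref{adjoin}(ii) to each summand of $T_0$ in turn, and call the resulting admissible algebra $D$ again. The two idempotents are now equivalent on $T_0$. By Lemma \ref{lift}(iii), $p$ is balanced.

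For a nonzero finite dimensional subcoalgebra $U\subseteq C$, the module $(D\ot U)p$ is finitely generated projective. Its rank is the rank of $E_{11}\ot\mathrm{id}$ on $k^2\ot U$, namely $\dim U$. If the action of Proposition \ref{build} were globalizable, the module $P$ of Proposition \ref{obstruct} would therefore be finitely generated projective of rank one. This contradicts admissibility. \find

\begin{exmp}
For Hopf algebras of countable dimension, the theorem has the following consequences.
\begin{enumerate}[(1)]
\item Every pointed Hopf algebra satisfies (a), since each component contains a simple subcoalgebra. This covers quantized enveloping algebras and small quantum groups.
\item A cocommutative Hopf algebra is its own cocenter. It satisfies (a) if, and only if, it is pointed.
\item If $H$ is the coordinate ring of a complex affine algebraic group $\mathbf G$, then $\ov H$ is the coordinate ring of the center $Z(\mathbf G)$. So (a) holds exactly when every character of $Z(\mathbf G)$ extends to $\mathbf G$. For connected semisimple $\mathbf G$, this means that $\mathbf G$ is adjoint. For finite $\mathbf G$, it means that $Z(\mathbf G)\cap[\mathbf G,\mathbf G]=1$.
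\end{enumerate}
\end{exmp}

\section{Partial cohomology and Sweedler cohomology}

In this section and the next, $H$ is cocommutative and $A$ is a commutative partial $H$-module algebra. Thus
\[
1_H\cdot a=a,\qquad x\cdot(ab)=(x\cdot a)(x\cdot b),\qquad x\cdot(y\cdot a)=1_x\,(xy\cdot a).
\]
The coalgebra maps $H^{\ot n}\to H$ now form a group, with $x^{-1}=S\circ x$, and arbitrary words in the variables may be substituted in any identity.

Put $g_0=1$, $g_i=x_1\cdots x_i$ and $e_n=1_{g_1}\cdots1_{g_n}$. The partial cochain group $C^n_{par}(H,A)$ of \cite{BMT} is the group of units of the ring $e_n\Hom(H^{\ot n},A)$. The coboundary is
\[
\delta\phi=(x_1\cdot\phi(x_2,\ldots,x_{n+1}))\prod_{i=1}^n\phi(x_1,\ldots,x_ix_{i+1},\ldots,x_{n+1})^{(-1)^i}\,\phi(x_1,\ldots,x_n)^{(-1)^{n+1}},
\]
and the cohomology is $H^n_{par}(H,A)$. For a global action this is Sweedler's $H^n(H,A)$.

\subsection{The restriction map}

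Give $\Hom(H,A)$ the action $(z\tr b)(y)=b(yz)$, and embed $A$ in it by $\varphi(a)(y)=y\cdot a$. The standard enveloping action of \cite{AB} is the possibly non-unital algebra $B_{env}=H\tr\varphi(A)$. As in \cite{DKS}, cochains must take their values in its multiplier algebra, which we now describe.

\begin{lemma}
The multiplier algebra of $B_{env}$ is the $H$-module algebra
\[
B=\{b\in\Hom(H,A)\mid x\cdot b(y)=1_x\,b(xy)\}.
\]
\end{lemma}

\dem The axioms show that $B$ is an $H$-stable subalgebra containing $\varphi(A)$, and that $b\,\varphi(a)=\varphi(b(1)a)$ for $b\in B$. Hence $\varphi(A)=eB$, with $e=\varphi(1_A)$. The identity
\begin{equation}\label{ideal}
b\,(h\tr c)=\s h1\tr\big((S(\s h2)\tr b)\,c\big)
\end{equation}
shows that $B_{env}$ is an ideal of $B$.

Let $H$ act on the $B_{env}$-linear endomorphisms $m$ of $B_{env}$ by $(h\tr m)c=\s h1\tr m(S(\s h2)\tr c)$. Then \eqref{ideal} holds with $m$ in place of $b$. Since $(h\tr m)e\in eB$, we can define $b_m$ by $\varphi(b_m(h))=(h\tr m)e$. We have
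\[
\varphi(x\cdot b_m(y))=e\,\big((xy\tr m)(x\tr e)\big)=(x\tr e)\,\big((xy\tr m)e\big)=\varphi(1_x\,b_m(xy)),
\]
so $b_m\in B$. If $m$ is multiplication by $b\in B$, then $b_m=b$. If $b_m=0$, then every $h\tr m$ kills $\varphi(A)$, and $m=0$ by \eqref{ideal}. Therefore multiplication identifies $B$ with $\End_{B_{env}}(B_{env})$. In particular, the commutative algebra $B_{env}$ has zero annihilator, and this endomorphism algebra is its multiplier algebra. \find

For a Sweedler cochain $u\in\Hom(H^{\ot n},B)^\times$, define its \emph{restriction} by
\[
\res(u)=e_n\,u(x_1,\ldots,x_n)(1_H)\in C^n_{par}(H,A).
\]
For $n=2$ this is the formula of Definition \ref{glob}, and for groups it is the restriction of \cite{DKS}.

\subsection{The comparison spectral sequence}

Write $\mathbf y=(y_0,\ldots,y_p)$. The algebra $A_p=\Hom(H^{\ot(p+1)},A)$ is a partial $H$-module algebra under
\[
(x\cdot\phi)(\mathbf y)=x\cdot\phi(x^{-1}y_0,\ldots,x^{-1}y_p).
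\]
Its idempotent $x\cdot1$ is $1_x$, constant in $\mathbf y$. Let $B_p=\{\phi\in A_p\mid x\cdot\phi=1_x\phi\}$ be its algebra of invariants. The change of variables
\begin{equation}\label{change}
u(z_1,\ldots,z_p)(y)=\phi(y,\,yz_1,\,\ldots,\,yz_1\cdots z_p)
\end{equation}
identifies $B_p$ with $\Hom(H^{\ot p},B)$.

\begin{thm}\label{ss}
There is a first quadrant spectral sequence
\[
E_1^{p,q}=H^q_{par}(H,A_p)\ \Longrightarrow\ H^{p+q}_{par}(H,A),
\]
with $E_2^{n,0}=H^n(H,B)$. Its edge map $\res^n:H^n(H,B)\to H^n_{par}(H,A)$ is induced by restriction.
\end{thm}

\dem Let $K^{p,q}=C^q_{par}(H,A_p)$, with elements $\phi(x_1,\ldots,x_q;\mathbf y)$. Omitting a variable $y_i$ defines a morphism of partial module algebras $A_p\to A_{p+1}$. So the alternating product $\partial$ of these maps commutes with $\delta$. Give the total complex the differential $\phi\mapsto(\delta\phi,(\partial\phi)^{(-1)^q})$.

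For each $q$, the sequence $1\to C^q_{par}(H,A)\to K^{0,q}\to K^{1,q}\to\cdots$ is exact, since the substitution $y_0=1$ is a contracting homotopy. Hence the inclusion $j:C^\bullet_{par}(H,A)\to\operatorname{Tot}K$ is a quasi-isomorphism, and the filtration by $p$ gives the spectral sequence. We have $E_1^{p,0}=B_p^\times$, and \eqref{change} turns $\partial$ into Sweedler's coboundary.

To identify the edge map, we use the Alexander--Whitney formula. For $\phi\in K^{p,q}$ and $n=p+q$, put
\[
r(\phi)=e_n\,\phi(x_1,\ldots,x_q;\,g_q,\ldots,g_n)\in C^n_{par}(H,A).
\]
After multiplication by $e_{n+1}$, the factors of $\delta(r\phi)$ numbered $0,\ldots,q$ are the first $q+1$ factors of $r(\delta\phi)$. Those numbered $q+1,\ldots,n+1$ are the last $p+1$ factors of $r(\partial\phi)^{(-1)^q}$. The two factors left over are both $\phi(x_1,\ldots,x_q;g_{q+1},\ldots,g_{n+1})$, with exponents $(-1)^{q+1}$ and $(-1)^q$, so they cancel. Thus $r$ is a cochain map. It satisfies $rj=\mathrm{id}$, so it induces the inverse of $j$ in cohomology. On $B_n^\times\subseteq K^{n,0}$ it coincides with $\res$, by \eqref{change}. \find

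The second case of the next theorem contains the comparison theorem of \cite{DKS} for algebras over a field.

\begin{thm}\label{pointed}
Let $H$ be pointed. Assume that $G(H)$ is countable, or that $A$ is a product of indecomposable algebras. Then $\res^n$ is bijective for every $n\ge0$.
\end{thm}

\dem It suffices to show that $E_1^{p,q}=0$ for $q\geq1$. We have $H=\bigoplus_{g\in G}H_g$ with $G=G(H)$. Well-order $G$, by an enumeration if it is countable, and put
\[
\theta_{g,t}=1_{gt}\prod_{s<t}(1-1_{gs}).
\]
In the second case, the product is computed in each indecomposable factor of $A$, where every idempotent is $0$ or $1$. For fixed $g$ these idempotents are orthogonal. Moreover $A=\prod_t\theta_{g,t}A$, because $1_{gt}=1_A$ for $t=g^{-1}$.

An element $l\in G$ acts by the projection onto $1_{l^{-1}}A$ followed by an isomorphism onto $1_lA$. Both maps preserve infima of idempotents, so $l\cdot\theta_{g,t}=1_l\theta_{lg,t}$. By Lemma \ref{lift}(ii), the idempotents $1_x$ and $x\cdot\theta_{g,t}$ are constant on each component. Let $\theta_t\in\Hom(H,A)$ be the map which equals $\epsilon\theta_{g,t}$ on $H_g$. Then
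\begin{equation}\label{theta}
x\cdot\theta_t(y)=1_x\,\theta_t(xy),\qquad\theta_t(y)\,1_{yt}=\theta_t(y),
\end{equation}
and $\Hom(H^{\ot n},A_p)$ is the direct product of the ideals generated by the $\theta_t(y_0)$.

Let $\phi\in K^{p,q}$ be a cocycle for $\delta$, with $q\ge1$. Define $\psi$ by
\[
\theta_t(y_0)\,\psi(x_1,\ldots,x_{q-1};\mathbf y)=\theta_t(y_0)\,\phi(x_1,\ldots,x_{q-1},\,g_{q-1}^{-1}y_0t;\,\mathbf y)\qquad(t\in G).
\]
The right side is a unit of the ideal generated by $\theta_t(y_0)e_{q-1}1_{y_0t}=\theta_t(y_0)e_{q-1}$. Hence $\psi\in K^{p,q-1}$. Substitute $x_{q+1}=g_q^{-1}y_0t$ in $\delta\phi=e_{q+1}$, and multiply by $\theta_t(y_0)$. Using \eqref{theta} for the first factor, we get
\[
\theta_t(y_0)\,(\delta\psi)\,\phi^{(-1)^{q+1}}=\theta_t(y_0)\,e_q
\]
for every $t$. So $\phi$ is a coboundary. \find

\subsection{Hopf algebras which are not pointed}

Let $C$ be a component of $H$, with idempotent $f\in H^*$, and let $K$ be a commutative algebra. Restricting the action on $\Hom(H,K)$ to the ideal $A=\Hom(C,K)$ gives the partial action $(x\cdot a)(c)=a(cx)$. Here $c$ is a variable on $C$, and $a$ is extended by zero.

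\begin{lemma}\label{amitsur}
For this partial action, $H^n(H,B)=0$ for all $n\ge1$. The partial cochain complex is the Amitsur complex
\[
\Hom(C,K)^\times\to\Hom(C^{\ot2},K)^\times\to\Hom(C^{\ot3},K)^\times\to\cdots,
\]
whose coboundary is the alternating product of the maps omitting one variable.
\end{lemma}

\dem We have $e_n=f(cg_1)\cdots f(cg_n)$. So the second claim follows from the invertible change of variables $c_i=cg_i$, $0\le i\le n$, on $C\ot H^{\ot n}$.

Write $b\in\Hom(H,A)$ as $b(y)(c)=\beta(c,cy)$, with $\beta\in\Hom(C\ot H,K)$. The condition $b\in B$ says that $\beta(c_0,w)=\beta(c_1,w)$ on $C\ot C\ot H$. This means that $\beta$ depends only on $w$. Thus $B\cong\Hom(H,K)$ as an $H$-module algebra. By the same change of variables, its Sweedler complex is the Amitsur complex with $H$ in place of $C$. This complex is contracted in positive degrees by the substitution $c_0=1$. \find

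\begin{prop}\label{nonpointed}
If $H$ is not pointed, there is an $A$ with $H^1(H,B)=0$ and $H^1_{par}(H,A)\ne0$. If moreover $k$ is perfect, there is a single $A$ with $H^n(H,B)=0$ and $H^n_{par}(H,A)\ne0$ for all $n\ge1$.
\end{prop}

\dem Choose a component $C$ with coradical $L^*$, where $L$ is a field of degree $d>1$ over $k$. By Lemma \ref{amitsur}, we only have to choose $K$.

Let $b_1,\ldots,b_d$ be a basis of $L$, and let $\nu\in k[t_1,\ldots,t_d]$ be the norm of $u=\sum b_i\ot t_i$. The linear factors of $\nu$ over an algebraic closure are conjugate, so $\nu$ is a scalar multiple of a power of one irreducible form. This form has degree at least two, since $\nu$ has no nontrivial zero in $k^d$. Hence the $\Z$-graded ring $K'=k[t_1,\ldots,t_d,\nu^{-1}]$ has no unit of degree one.

Put $K=K'_0$, and extend $u:L^*\to K'_1$ linearly to $C$. By Lemma \ref{lift}(i), $u$ is invertible in $\Hom(C,K')$, and its inverse has values in $K'_{-1}$. So $u(c_1)u(c_0)^{-1}$ is a $1$-cocycle with values in $K$. If it were the coboundary of $w\in\Hom(C,K)^\times$, then $uw^{-1}$ would be constant, and would give a unit of degree one. This proves the first claim.

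Now let $k$ be perfect. By Hensel's lemma, the residue map $C^*\to L$ has an algebra section, so $L^*$ is a coalgebra retract of $C$. We may therefore replace the Amitsur complex of $C$ by its retract $(L^{\ot(n+1)}\ot K)^\times$.

Let $E$ be a Galois closure of $L/k$, with group $\mathcal G$. Let $X$ be the set of $k$-embeddings of $L$ in $E$, a transitive $\mathcal G$-set with $d$ elements. The lattices $P_n=\Z[X^{n+1}]$ form the usual simplicial resolution of $P_{-1}=\Z$. Let $N_n$ be the image of $P_n\to P_{n-1}$. By exactness,
\[
\operatorname{rank}N_n\equiv(-1)^n\pmod d .
\]
For $n\ge1$, every orbit in $X^n$ has size divisible by $d$. So the trace of any $\mathcal G$-endomorphism of $P_{n-1}$ is divisible by $d$, and there is no equivariant retraction of $P_{n-1}$ onto $N_n$. This says that the cocycle $P_n\to N_n$ is not a coboundary in $\Hom_{\mathcal G}(P_\bullet,N_n)$.

Put $N=\bigoplus_{n\ge1}N_n$, and let $K=E[N]^{\mathcal G}$, where $\mathcal G$ acts on both $E$ and $N$ in the group algebra $E[N]$. Since $N$ is free abelian, $E[N]^\times=E^\times\times N$. Galois descent identifies the complex $(L^{\ot(\bullet+1)}\ot K)^\times$ with $\Hom_{\mathcal G}(P_\bullet,E^\times\times N)$. This has every $\Hom_{\mathcal G}(P_\bullet,N_n)$ as a direct summand, so its cohomology is nonzero in all positive degrees. \find

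Theorem \ref{pointed} and Proposition \ref{nonpointed} together give the cohomological counterpart of Theorem \ref{main}.

\begin{thm}\label{dichotomy}
For a cocommutative Hopf algebra $H$ with $G(H)$ countable, the following are equivalent.
\begin{enumerate}[(a)]
\item $\res^n:H^n(H,B)\to H^n_{par}(H,A)$ is bijective for all $n$ and all commutative partial $H$-module algebras $A$.
\item $\res^1$ is surjective for all such $A$.
\item $H$ is pointed.
\end{enumerate}
If $k$ is perfect, the degree $1$ in (b) can be replaced by any fixed $n\ge1$.
\end{thm}

\section{Finite dimensional Hopf algebras and the Brauer group}

We recall three classical facts. Let $\mathcal S$ be a commutative $\mathcal R$-algebra which is faithfully projective, that is, faithful, finitely generated and projective as a module. Its Amitsur cohomology $H^q(\mathcal S/\mathcal R)$ is the cohomology of the complex of unit groups of the rings $\mathcal S^{\ot_{\mathcal R}(q+1)}$ \cite{Ami}. We write $\Br(\mathcal S/\mathcal R)$ for the kernel of $\Br(\mathcal R)\to\Br(\mathcal S)$.
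\begin{enumerate}
\item[(F1)] If $\mathcal S$ has constant rank $r$, then $r$ kills $H^q(\mathcal S/\mathcal R)$ for $q\ge1$. Indeed, the norm $\nu$ along the last tensor factor satisfies $\nu\delta\phi=(\delta\nu\phi)\,\phi^{\pm r}$.
\item[(F2)] If the Picard groups of $\mathcal R$, $\mathcal S$ and $\mathcal S\ot_{\mathcal R}\mathcal S$ vanish, then $H^1(\mathcal S/\mathcal R)=0$, and there is a natural isomorphism $H^2(\mathcal S/\mathcal R)\cong\Br(\mathcal S/\mathcal R)$ \cite{CR}.
\item[(F3)] Let $Z_1\rightrightarrows Z_0=\Spec\mathcal S$ be an equivalence relation with finite locally free projections, and let $\mathcal R\subseteq\mathcal S$ be its ring of invariants. Then $\mathcal S$ is faithfully projective over $\mathcal R$, and $Z_1=Z_0\times_{\Spec\mathcal R}Z_0$ \cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA}.
\end{enumerate}

For $H$ finite dimensional, there are two algebra maps $B\to\Hom(H,B)$, namely $b\mapsto x\tr b$ and $b\mapsto b$. Let $\Br(A_0/B)^H$ be the group of classes in $\Br(A_0/B)$ which have the same image under both. Recall that $A_0=\Hom(H,A)$.

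\begin{thm}\label{brauer}
Let $H$ be a finite dimensional cocommutative Hopf algebra, and let $A$ be a commutative partial $H$-module algebra.
\begin{enumerate}[(i)]
\item $A_p$ is faithfully projective over $B_p$, and $E_1^{p,q}=H^q(A_p/B_p)$.
\item The kernel and the cokernel of $\res^n$ are killed by $((\dim H)!)^n$.
\item If $A$ is finite dimensional, then $\res^0$ and $\res^1$ are bijective, and there is an exact sequence
\[
0\to H^2(H,B)\to H^2_{par}(H,A)\to\Br(A_0/B)^H\to H^3(H,B)\to H^3_{par}(H,A).
\]
\end{enumerate}
\end{thm}

\dem Fix $p$. Put $Z_q=\Spec\big(e_q\Hom(H^{\ot q},A_p)\big)$, and let $\mathbf G=\Spec H^*$, a finite group scheme. Then $Z_q$ is open and closed in $Z_0\times\mathbf G^q$. The algebra map $a\mapsto x\cdot a$ defines a morphism $Z_1\to Z_0$, written $(z,x)\mapsto zx$ on points with values in any commutative algebra.

By the axioms of a partial action, if $zx$ is defined, then $(zx)y$ is defined exactly when $z(xy)$ is, and the two are equal. Hence $Z_1\rightrightarrows Z_0$ is a groupoid with nerve $Z_\bullet$. Its face maps are the maps occurring in $\delta$, and its ring of invariants is $B_p$. The first projection is finite locally free, of degree between $1$ and $\dim H$, and inversion gives the same for the second.

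A point $z$ has the form $(\xi,y_0,\ldots,y_p)$, with $\xi$ a point of $\Spec A$ and the $y_i$ points of $\mathbf G$. The coordinate $y_0$ of $zx$ is $x^{-1}y_0$. So $z$ and $zx$ determine $x$, and the groupoid is an equivalence relation. By (F3), $Z_q$ is the spectrum of the $(q+1)$-st tensor power of $A_p$ over $B_p$, compatibly with faces. This proves (i).

Decompose $B_p$ according to the rank of $A_p$. By (F1), $(\dim H)!$ kills every row with $q\ge1$. The kernel and the cokernel of the edge map in degree $n$ each have a filtration with at most $n$ quotients, all of them subquotients of these rows. This gives (ii).

In (iii), all the rings involved are artinian, so their Picard groups vanish. By (F2), the row $q=1$ is zero and $E_1^{p,2}=\Br(A_p/B_p)$. Therefore $E_3^{0,2}=E_2^{0,2}=\Br(A_0/B)^H$. The assertions now follow from the exact sequence of terms of low degree, in which the map to $H^3(H,B)$ is $d_3$. \find

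\begin{exmp}
Take $H=(\R C_3)^*$ and $C$ as in Example \ref{c3}, and $A=\Hom(C,\R)=\CC$. Then $B\cong\R\times\CC$ has no Sweedler cohomology in positive degrees, by Lemma \ref{amitsur}. The same lemma gives
\[
H^n_{par}(H,\CC)=H^n(\operatorname{Gal}(\CC/\R),\CC^\times),
\]
which has order two for every even $n>0$. In Theorem \ref{brauer}(iii), the nontrivial class of degree two maps to the class of the quaternions in $\Br(B)=\Br(\R)$.
\end{exmp}

\section{Conclusions and outlook}

\begin{itemize}
\item[-] Countability enters only in the existence results, Theorems \ref{exist} and \ref{pointed}. The counterexamples and the spectral sequence do not need it.
\item[-] Proposition \ref{factor} shows how restrictive the centrality in (T4) is: for a Hopf algebra with trivial cocenter, every symmetric twisted partial action is global. We have not treated twisted partial actions which do not satisfy (T4).
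\item[-] Theorem \ref{pointed} includes the uniqueness of the globalization of a cocycle, up to coboundaries. For noncommutative coefficients, Theorem \ref{main} concerns only existence, and the classification of all globalizations of a given action remains to be done.
\end{itemize}

\section*{Appendix A. Proof of Proposition \ref{build}}

By \eqref{central}, the maps $f$, $f_x$ and $f_{xy}$ are central in $\Hom(H^{\ot3},F)$. Also $x\tr f_y=f_{xy}$. By \eqref{vv},
\[
v(x)=pf_x\,v(x)\,f(x\tr p),\qquad v'(x)=f(x\tr p)\,v'(x)\,pf_x .
\]
So $x\cdot a$ and $\omega$ take values in $A=pFp$. Put $w=v(x)(x\tr v(y))$. Then $w=w\,f(xy\tr p)$, and for $a\in A$ we obtain
\begin{equation}\label{key}
(x\cdot a)\,v(x)=v(x)\,(x\tr a),\qquad\omega(x,y)\,v(xy)=w .
\end{equation}

\noindent(T1) We have $1_H\cdot a=pap=a$, and \eqref{key} gives $(x\cdot a)(x\cdot b)=x\cdot(ab)$. Further,
\[
1_x=v(x)v'(x)=pf_x,\qquad x\cdot1_y=v(x)(x\tr p)f_{xy}\,v'(x)=pf_xf_{xy}=1_x1_{xy}.
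\]

\noindent(T2) By \eqref{key},
\[
(x\cdot(y\cdot a))\,w=v(x)\,\big(x\tr((y\cdot a)v(y))\big)=w\,(xy\tr a)=\omega(x,y)\,v(xy)\,(xy\tr a).
\]
Now multiply on the right by $v'(xy)$.

\medskip
\noindent(T3) The normalization follows from $v(1_H)=p$. By \eqref{key}, the product $v(x)(x\tr v(y))(xy\tr v(z))$ equals both
\[
\omega(x,y)\,\omega(xy,z)\,v(xyz)\qquad\text{and}\qquad(x\cdot\omega(y,z))\,\omega(x,yz)\,v(xyz).
\]
Multiply on the right by $v'(xyz)$, and use $v'vv'=v'$.

\medskip
\noindent(T4) The maps $1_x=pf_x$ and $1_{xy}=pf_{xy}$ are central in $\Hom(H\ot H,A)$. Put $w'=(x\tr v'(y))v'(x)$ and $\omega'=v(xy)w'$. Both $\omega$ and $\omega'$ absorb $f_x$ and $f_{xy}$, so they lie in the ideal generated by $1_x1_{xy}$. From \eqref{vv} we get $ww'=pf_xf_{xy}$ and $w'w=ff_x(xy\tr p)$. Hence
\[
\omega\omega'=ww'=1_x1_{xy},\qquad\omega'\omega=f_x\,v(xy)v'(xy)=1_x1_{xy}.
\]

Finally, let $\iota(a\ot h)=a\,v(\s h1)\#\s h2$. This map is colinear, and $\iota(a\ot1)=a$. By \eqref{key},
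\begin{align*}
\iota(a\ot h)\,\iota(b\ot l)&=a\,v(\s h1)(\s h2\tr b)(\s h3\tr v(\s l1))\#\s h4\s l2\\
&=a(\s h1\cdot b)\,\omega(\s h2,\s l1)\,v(\s h3\s l2)\#\s h4\s l3=\iota\big((a\ot h)(b\ot l)\big).
\end{align*}
Since $\iota$ sends the unit of $A\#_\omega H$ to $p$, it maps this algebra into $p(F\#H)p$. \find

\end{document}
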